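\documentclass[reqno,a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title[Geodesics on hyperboloids and the neck ellipsoid]{Geodesics on hyperboloids and the neck ellipsoid: a short proof of the Veselov--Wu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veselov and Wu showed that the sign of one integral decides whether a geodesic on a one-sheeted hyperboloid crosses the neck, is reflected, or is asymptotic to a geodesic of the neck. We derive this in all dimensions from an elementary inequality in Cartesian coordinates. In the critical case the limiting geodesic is obtained by following the Hamiltonian flow of the same integral.
\end{abstract}

\maketitle

\section{Introduction}

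Since Jacobi \cite{Jac}, geodesics on quadrics have usually been studied in elliptic coordinates. Their shapes on the one-sheeted hyperboloid in $\mathbb R^3$ were discussed by Cayley \cite{Cay} and Hadamard \cite{H2}. More recently Veselov and Wu \cite{VW} considered the scattering problem on the hyperboloid $\mathcal H\subset\mathbb R^{n+1}$ given by
$$
\frac{x_0^2}{a_0}+\dots+\frac{x_n^2}{a_n}=1,\qquad a_0<0<a_1<\dots<a_n
$$
(see also Tsiganov \cite{Ts} for other integrable systems on it). The section $\mathcal E=\mathcal H\cap\{x_0=0\}$ is called the {\it neck ellipsoid}, and the basic question is the following.

\smallskip
{\it Question. Which geodesics get through the neck, and what happens to the others?}
\smallskip

Let $x(s)$, $s\in\mathbb R$, be a geodesic parametrised by arc length, and let $y=x'$. The answer is given in terms of the Uhlenbeck--Devaney integral
\begin{equation}\label{F0}
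F_0=y_0^2+\sum_{j=1}^n\frac{(x_0y_j-x_jy_0)^2}{a_0-a_j}.
\end{equation}

\begin{Theorem}[Veselov and Wu {\cite[Theorem 1.1]{VW}}]\label{main}
A geodesic on $\mathcal H$ crosses the neck if and only if $F_0>0$. More precisely:
\begin{enumerate}
\item[(i)] If $F_0>0$, then $x_0(s)$ runs monotonically from one infinity to the other, and the neck is crossed once, transversally.
\item[(ii)] If $F_0<0$, then the geodesic is reflected: it never meets the neck, and $|x_0(s)|\to\infty$ as $s\to\pm\infty$.
\item[(iii)] If $F_0=0$, then the geodesic either lies in the neck or never meets it. In the latter case, after reversing its direction if necessary, $|x_0(s)|\to\infty$ as $s\to-\infty$, and there are a geodesic $\gamma(s)$ on $\mathcal E$ and constants $C,c>0$ such that
$$
|x(s)-\gamma(s)|+|x'(s)-\gamma'(s)|\le Ce^{-cs},\qquad s\ge0.
$$
\end{enumerate}
\end{Theorem}

The argument in \cite{VW}, which is the only one we know of for general $n$, is written out for $n=2$ and extended by analogy. It uses Moser's generating function of the integrals \cite{M1,M2} and a case analysis of the ranges of the elliptic coordinates. For $F_0=0$ it passes by Kn\"orrer's map \cite{Kn} to the Neumann system and the Dubrovin equations on a singular spectral curve.

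Our proof needs none of these tools, and $F_0$ is the only integral it uses apart from the speed. We check in section 2 that $F_0$ is conserved. In section 3 we prove the inequality (\ref{key}), from which transmission and reflection can be read off. Section 4 treats the critical case, including the construction of $\gamma$.

\section{The Uhlenbeck--Devaney integral}

Put $b_k=a_k^{-1}$ and $B=\operatorname{diag}(b_0,\dots,b_n)$. The tangent bundle $T\mathcal H$ is defined by
\begin{equation}\label{TH}
(Bx,x)=1,\qquad (Bx,y)=0.
\end{equation}
The acceleration of a geodesic is parallel to the normal $Bx$, so differentiation of the second relation gives
\begin{equation}\label{geod}
x'=y,\qquad y'=-\lambda Bx,\qquad \lambda=\frac{(By,y)}{|Bx|^2}.
\end{equation}
Since $\mathcal H$ is closed in $\mathbb R^{n+1}$, the geodesics are defined for all $s$.

We will use two simple observations. First, each part $|x_0|\le h$ of $\mathcal H$ is compact, because $\sum_{j\ge1}b_jx_j^2=1+|b_0|x_0^2$. Second, $x_0$ satisfies the linear equation $x_0''=-\lambda b_0x_0$. Hence a geodesic with $x_0=y_0=0$ at one moment stays in $\mathcal E$, and is therefore a geodesic of $\mathcal E$.

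Introduce the notation
$$
m=x_0y-y_0x,\qquad \langle u,v\rangle=\sum_{j=1}^n\frac{u_jv_j}{a_j-a_0},\qquad \|u\|^2=\langle u,u\rangle\ge0.
$$
Then $m_0=0$, and (\ref{F0}) becomes
\begin{equation}\label{Fm}
F_0=y_0^2-\|m\|^2.
\end{equation}
On $T\mathcal H$ the relations (\ref{TH}) give
\begin{equation}\label{Bm}
(Bx,m)=-y_0,\qquad (Bm,m)=y_0^2+x_0^2(By,y).
\end{equation}

The next fact is well known, but we include its short verification.

\begin{prop}[Uhlenbeck, Devaney; see Moser \cite{M1}]\label{int}
On $T\mathcal H$ the vector $\partial F_0/\partial y$ is tangent to $\mathcal H$, and $F_0$ is an integral of the geodesic flow.
\end{prop}

\begin{proof}
Replacing $y$ by $y+tBx$ adds $tb_0x_0$ to $y_0$, and adds
$$
t(b_j-b_0)x_0x_j=-tb_0x_0\,(a_j-a_0)\,b_jx_j
$$
to $m_j$. By (\ref{Fm}) and (\ref{Bm}) it follows that
$$
\Big(\frac{\partial F_0}{\partial y},Bx\Big)=2b_0x_0\big(y_0+(Bx,m)\big)=0.
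$$
Replacing $x$ by $x+ty$ changes neither $y_0$ nor $m$, so $(\partial F_0/\partial x,y)=0$ as well. Now (\ref{geod}) gives $F_0'=0$.
\end{proof}

\section{Transmission and reflection}

We follow the single function $x_0$ along a geodesic, in the spirit of Hadamard's qualitative method \cite{H1}. The next lemma controls both its first and its second derivative.

\begin{Lemma}\label{ineq}
If $(x,y)\in T\mathcal H$, $|y|=1$ and $(x_0,y_0)\ne(0,0)$, then
\begin{equation}\label{key}
-x_0^2\,(By,y)<F_0<y_0^2.
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{TH}) the vectors $x$ and $y$ are linearly independent, so $m\neq0$. Since $m_0=0$ and $0<(a_j-a_0)^{-1}<b_j$ for $j\ge1$, we have
$$
0<\|m\|^2<(Bm,m)=y_0^2+x_0^2(By,y).
$$
It remains to substitute this into (\ref{Fm}).
\end{proof}

A geodesic lying in the neck has $F_0=0$, and there is nothing more to prove about it. From now on we exclude such geodesics, so that (\ref{key}) holds for all $s$.

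\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (ii)]
If $F_0>0$, then the right inequality in (\ref{key}) gives $|x_0'|>\sqrt{F_0}$ for all $s$. This proves (i).

If $F_0\le0$, then the left inequality shows that $x_0$ never vanishes. This completes the proof of the crossing criterion. By the symmetry $x_0\mapsto-x_0$ we may assume that $x_0>0$, and then the same inequality gives
\begin{equation}\label{conv}
x_0''=\frac{|b_0|\,(By,y)\,x_0}{|Bx|^2}>\frac{|b_0F_0|}{x_0|Bx|^2}\ge0.
\end{equation}
Thus $x_0(s)$ is positive and convex.

Now let $F_0<0$. If $x_0$ were bounded on a half-line, then $x$ would be bounded there too. By (\ref{conv}), $x_0''$ would then exceed a positive constant on this half-line, which is impossible for a bounded function. Being convex, positive and unbounded on both half-lines, $x_0(s)$ tends to $+\infty$ as $s\to\pm\infty$. This proves (ii).
\end{proof}

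\section{Critical case}

Let $F_0=0$. By (\ref{key}) neither $x_0$ nor $y_0$ vanishes. Changing the signs of $x_0$ and $s$ if necessary, we may assume that $\xi(s)=(x(s),y(s))$ lies for all $s$ in the set
$$
W=\{(x,y)\in T\mathcal H:\ |y|=1,\ F_0=0,\ x_0>0,\ y_0<0\}.
$$
Then $x_0(s)$ is decreasing and, by (\ref{conv}), convex. Hence $x_0(s)\to+\infty$ as $s\to-\infty$.

On $W$ we have $\|m\|=|y_0|$, so $|m|\le\sqrt{a_n-a_0}\,|y_0|$ and
\begin{equation}\label{ratio}
x_0=|x_0y|=|m+y_0x|\le\big(\sqrt{a_n-a_0}+|x|\big)\,|y_0|.
\end{equation}
For $s\ge0$ we have $0<x_0(s)\le x_0(0)$, so $x(s)$ is bounded. Therefore (\ref{ratio}) gives $x_0'\le-cx_0$ with some $c>0$, and
\begin{equation}\label{decay}
0<x_0(s)\le x_0(0)\,e^{-cs},\qquad s\ge0.
\end{equation}

Thus the geodesic approaches the neck exponentially. To show that it follows one particular geodesic there, we construct a projection onto the neck which commutes with the geodesic flow $g^s$. Let $W_\varepsilon=W\cap\{x_0\le\varepsilon\}$. By the above, $g^sW_\varepsilon\subset W_\varepsilon$ for $s\ge0$.

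\begin{Lemma}\label{proj}
There are $\varepsilon,L>0$ and a map $\pi$ from $W_\varepsilon$ to the unit tangent bundle of $\mathcal E$ such that
$$
|\xi-\pi(\xi)|\le Lx_0,\qquad \pi(g^s\xi)=g^s\pi(\xi)
$$
for all $\xi=(x,y)\in W_\varepsilon$ and $s\ge0$.
\end{Lemma}

\begin{proof}
Identify $T\mathcal H$ with $T^*\mathcal H$ by the metric. Let $X$ be the Hamiltonian vector field of $F_0$ and $\varphi^t$ its local flow, and denote $d/dt$ by a dot. Recall that if two functions Poisson commute, then the Hamiltonian flow of each preserves both functions and both Hamiltonian vector fields \cite[\S40]{A}. So by Proposition \ref{int} the flow $\varphi^t$ preserves $F_0$ and $|y|$, and commutes with $g^s$. We will define $\pi$ as $\lim_{t\to+\infty}\varphi^t$.

By Hamilton's equations, $\dot x$ is the component of $\partial F_0/\partial y$ tangent to $\mathcal H$, which by Proposition \ref{int} is the whole vector. Using (\ref{Fm}), the Cauchy--Schwarz inequality and $\|m\|=|y_0|$, we get on $W$
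$$
\dot x_0=2\big(y_0+\langle m,x\rangle\big)\le-2\big(1-\|x\|\big)\,|y_0|.
$$
On the neck $\|x\|^2<(Bx,x)=1$. Hence we can fix $\varepsilon>0$ so that $1-\|x\|$ has a positive lower bound on the compact set $K=\{|y|=1,\ |x_0|\le\varepsilon\}\subset T\mathcal H$. Together with (\ref{ratio}) this gives, for some $\kappa>0$,
\begin{equation}\label{down}
\dot x_0\le-\kappa\,(|x_0|+|y_0|)\quad\text{on } W_\varepsilon.
\end{equation}
On the other hand, $F_0$ is a quadratic form in $x_0,y_0$ whose coefficients are polynomials in the other variables. So $dF_0$, and with it $X$, is $O(|x_0|+|y_0|)$ on compact sets. In particular, for some $M>0$,
\begin{equation}\label{speed}
|X|\le M\,(|x_0|+|y_0|)\quad\text{on } K.
\end{equation}

Consider the forward trajectory of $X$ starting at $\xi\in W_\varepsilon$. It cannot reach the set $x_0=y_0=0$, which consists of equilibria. Hence by Lemma \ref{ineq} neither $x_0$ nor $y_0$ vanishes on it, and by (\ref{down}) $x_0$ decreases. The trajectory therefore stays in $W_\varepsilon\subset K$ and is defined for all $t\ge0$. By (\ref{speed}) and (\ref{down}) its length is
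$$
\int_0^\infty|X|\,dt\le M\int_0^\infty(|x_0|+|y_0|)\,dt\le\frac M\kappa\,x_0(\xi).
$$
So it has a limit $\pi(\xi)\in K$, and the required estimate holds with $L=M/\kappa$. Since the middle integral converges, $x_0=y_0=0$ at $\pi(\xi)$. Finally, letting $t\to+\infty$ in $\varphi^tg^s\xi=g^s\varphi^t\xi$ we obtain $\pi(g^s\xi)=g^s\pi(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (iii)]
It remains only to produce $\gamma$. By (\ref{decay}) we may shift $s$ so that $\xi(0)\in W_\varepsilon$, which affects only the constant $C$. Let $\gamma$ be the geodesic with initial data $\pi(\xi(0))$. As we saw in section 2, it is a geodesic of $\mathcal E$. By Lemma \ref{proj} and (\ref{decay}), for $s\ge0$ we have $(\gamma(s),\gamma'(s))=\pi(\xi(s))$ and
\[
\big|\xi(s)-(\gamma(s),\gamma'(s))\big|\le Lx_0(s)\le Lx_0(0)\,e^{-cs}.\qedhere
\]
\end{proof}

For $n=2$ the geodesic $\gamma$ is the neck ellipse itself, so we recover the spiralling described in \cite[Theorem 5.2]{VW}.

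\section{Concluding remarks}

The proof does not use that $a_1,\dots,a_n$ are distinct, so it covers the hyperboloids of revolution as well.

The vector $m$ has a simple geometric meaning. If $y_0\ne0$, then the tangent line of the geodesic meets the hyperplane $x_0=0$ at $p=-m/y_0$, and $F_0=y_0^2(1-\|p\|^2)$. Thus cases (i), (ii) and (iii) occur when $p$ lies respectively inside, outside and on the focal ellipsoid $\|p\|=1$. The persistence of the last condition along the geodesic is a limiting case of Chasles' theorem on tangency to confocal quadrics (see \cite{M1,M2}).

Lemma \ref{proj} provides what is known as an asymptotic phase. General results of this kind, such as Fenichel's \cite{F}, require a comparison of the normal and tangential contraction rates, which the commuting flow makes unnecessary here. Both ingredients of the lemma are familiar. Flows of integrals are the usual tool near singular levels of integrable systems \cite{BF}, and bounding the length of a trajectory by the drop of a function is the device used by \L ojasiewicz \cite{L} for gradient flows.

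We have not considered the other results of \cite{VW}, in particular the formula for the scattering map in terms of abelian integrals.

\end{document}
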